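\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mi}{\mathbb{I}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A Short Proof of the Gaussian Limit\\ for the Generalized Base Stock Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a single-item inventory system with backlogging, Poisson demand of rate $r$, and independent exponential lead times, operated under the Generalized Base Stock (GBS) policy of Stolyar and Wang. Their main theorem states that, as $r\to\infty$, the centered stationary inventory level divided by $\sqrt r$ converges to a normal law whose variance is inversely proportional to the policy gain $\gamma$. The expectations of its positive and negative parts converge as well.

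We give a short, self-contained proof of this theorem, stability included. It consists of one drift inequality and one balance equation, and it needs no auxiliary process and no coupling. The same argument covers every real $\gamma>0$, as Stolyar and Wang conjectured, and gives explicit error bounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study an inventory system in which unit demands arrive as a Poisson process of rate $r$ and wait if there is no stock. Each ordered unit has its own exponential lead time, so later orders may overtake earlier ones. The standard control is the Constant Base Stock (CBS) policy, which orders one unit for each unit demanded. Its stationary inventory level has fluctuations of order $\sqrt r$.

\citet{SW} showed that one can do much better. Their GBS policy sets a target for the number of units in transit, and moves this target by $\gamma$ for each unit change of the inventory level. They proved that, for integer $\gamma\ge1$, the inventory level is asymptotically normal, with a variance $\gamma$ times smaller than under CBS. Letting $\gamma$ grow then gives an average cost of $o(\sqrt r)$.

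The difficulty is that the number of units in transit does not equal its target. It can be too high, because orders cannot be canceled, and too low, because the policy caps it. The original proof handles this through a comparison with an artificial system that may cancel orders.

Our {\bf main result} is a direct proof in two steps. Let $G$ be the {\em signed} gap between the number of units in transit and the {\em untruncated} target.
\begin{enumerate}
\item Outside a bounded interval, $G$ drifts toward zero from both sides. A single drift inequality for $G^2$ therefore gives both stability and $\E|G|=o(\sqrt r)$.
\item In steady state the inventory level crosses each point upward and downward at equal rates. Up to an error controlled by $\E|G|$, this balance is the integration-by-parts formula of the normal law.
\end{enumerate}
Beyond basic facts on countable Markov chains, the only outside result used is L\'evy's continuity theorem. The integrality of $\gamma$ plays no role.

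Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} states the model and the results. The whole proof of the main theorem is in Section~\ref{sec:proof}. Section~\ref{sec:extend} records two quantitative by-products, and Section~\ref{sec:conclusion} concludes.

\medskip
\noindent{\bf Basic notation.} We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, $a^+=a\vee0$, $a^-=(-a)^+$, and $\lceil a\rceil$, $\lfloor a\rfloor$ for rounding up and down. The indicator of an event is $\mi\{\cdot\}$, and $\Rightarrow$ is convergence in distribution. The normal law with mean $0$ and variance $v$ is $\cn(0,v)$, and $N$ is a standard normal variable. The argument $\infty$, as in $Y(\infty)$, indicates a value in steady state.

\section{Related Work}
\label{sec:related}

The policy and the theorem are due to \citet{SW}, and theirs is the only earlier proof that we know. It first bounds the excess of the in-transit inventory over its target, by coupling the embedded jump chain with a reflected random walk. It then obtains the normal limit for an artificial birth-and-death process, from estimates on the center and the tails of its stationary distribution. A second coupling orders the artificial and actual inventory levels, and a comparison of their means, with corrections for the truncation of the target, transfers the limit. Stability is treated separately, by an appeal to fluid limits.

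We keep the key observation of that proof: while there is an excess, a demand reduces it by $\gamma$ and a delivery adds only $\gamma-1$. Stolyar and Wang also use a quadratic drift argument, for their dominating random walk. Our changes are to apply the drift argument to the signed gap of the actual process, and to read the limit off the balance equation of that same process. Our bound on the gap is weaker than their $O(1)$ bound on the excess. But it is two-sided, so it also takes care of stability and of the truncation.

Other policies for crossing orders are studied by \citet{Disney} and, recently, by \citet{TWang} in a periodic-review model. The latter paper reviews the current literature, including a policy with two base-stock levels for exponential lead times that we have not examined. We make no claim of priority for the growth rate $r^{1/3}$ in Corollary~\ref{cor:rate}.

The methods we use are standard. Moment bounds from drift inequalities belong to Foster--Lyapunov theory; see \citet{MT}. \citet{ES} use drift conditions to show that a stationary queueing process stays near a lower-dimensional set. Proving normality through an approximate integration-by-parts formula is the method of \citet{Stein}, and the version with a differential equation for the characteristic function is due to \citet{Tikh}. For steady-state queueing models, \citet{BD} combine Stein's method with such state-space collapse. Exponential test functions are the basis of the transform method of \citet{HM}; see also \citet{VM} and the survey by \citet{VJHM}.

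\section{Model and main results}
\label{sec:model}

\subsection{Model}

Demand units, called {\em customers}, arrive as a Poisson process of rate $r$. Supply units, called {\em items}, arrive after independent exponential lead times with mean $1/\beta$. Let $Y(t)\in\mz$ be the net inventory level, that is, stock on hand minus backlog, and let $Z(t)\in\mz_+$ be the number of items in transit. With holding cost rate $h$ and backlog cost rate $\theta$, the average cost of a stable system is $h\,\E Y(\infty)^+ +\theta\,\E Y(\infty)^-$.

\subsection{Generalized base-stock (GBS) policy}

Fix a gain $\gamma>0$, a cap parameter $f>0$, and a real centering parameter $x_*$. Put $X_*=r/\beta$. At inventory level $y$, the target and the truncated target are
\begin{equation}
\label{eq:target}
X(y)=X_*-\gamma(y-x_*),\qquad T(y)=[X(y)\wedge(X_*+f)]\vee0 .
\end{equation}
After each arrival of a customer or an item, the policy orders the fewest items needed to have at least $T(Y)$ in transit. Thus $(Y(t),Z(t))$ is a continuous-time Markov chain with transitions
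\begin{equation}
\label{eq:trans}
(y,z)\to
\begin{cases}
\bigl(y-1,\; z\vee\lceil T(y-1)\rceil\bigr) & \text{at rate } r \quad\text{(customer)},\\[2pt]
\bigl(y+1,\; (z-1)\vee\lceil T(y+1)\rceil\bigr) & \text{at rate } \beta z \quad\text{(item)}.
\end{cases}
\end{equation}
We show in Section~\ref{sec:proof} that there is exactly one closed communicating class, and that every state leads to it. This class is taken as the state space.

\subsection{Main results}

Let $r\to\infty$ with $\beta$ fixed. The parameter $x_*=x_*(r)$ is arbitrary, and $f=f(r)$ satisfies
\begin{equation}
\label{eq:f}
f/r\to0,\qquad f/\sqrt r\to\infty .
\end{equation}
A superscript $r$ marks the system with demand rate $r$.

\begin{thm}
\label{thm:main}
Fix any real $\gamma>0$. Under the GBS policy the chain $(Y^r(t),Z^r(t))$ is irreducible. For all large $r$ it is positive recurrent, and so has a unique stationary distribution. As $r\to\infty$,
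\[
\frac{Y^r(\infty)-x_*}{\sqrt r}\Rightarrow\cn\bigl(0,(\beta\gamma)^{-1}\bigr)
\qquad\text{and}\qquad
\E\left[\frac{Y^r(\infty)-x_*}{\sqrt r}\right]^{\pm}\to(2\pi\beta\gamma)^{-1/2}.
\]
\end{thm}

For integer $\gamma\ge1$ this is Theorem~1 of \citet{SW}, who conjectured the statement for real $\gamma>0$. They deduce, by a diagonal argument, that some choice $\gamma=\gamma(r)$ gives $\E|Y^r(\infty)-x_*|=o(\sqrt r)$. Our estimates hold for finite $r$, so they make this choice explicit.

\begin{cor}
\label{cor:rate}
Assume \eqref{eq:f} and let $\gamma(r)=\lfloor r/(2\beta(f+1))\rfloor-1$. Then the chain is positive recurrent for all large $r$, and
\[
\E|Y^r(\infty)-x_*|=O\bigl(\sqrt f+r/f\bigr)=o(\sqrt r).
\]
In particular, with $f=r^{2/3}$ and $x_*=0$ the average cost is $O(r^{1/3})$.
\end{cor}

The corollary is proved in Section~\ref{sec:gain}.

\section{Proof of Theorem~\ref{thm:main}}
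\label{sec:proof}

We drop the superscript $r$ and let $K=\lceil X_*+f\rceil$.

First consider irreducibility. Choose an integer $y_0$ with $X(y_0)\ge K$, so that $\lceil T(y)\rceil=K$ for all $y\le y_0$. From any state, item arrivals can bring $z$ to at most $K$. A long enough run of customers then leads to $(y,K)$ with $y\le y_0$, and $y_0-y$ item arrivals lead on to $(y_0,K)$. Hence the states reachable from $(y_0,K)$ form the only closed communicating class. By \eqref{eq:trans}, all of them satisfy
\begin{equation}
\label{eq:states}
\lceil T(y)\rceil\le z\le K .
\end{equation}

In Sections~\ref{sec:gap} and~\ref{sec:balance} the parameters are fixed, subject only to
\begin{equation}
\label{eq:large}
2(\gamma+1)\beta(f+1)\le r .
\end{equation}
For fixed $\gamma$ this holds for all large $r$, by \eqref{eq:f}. We pass to the limit in Section~\ref{sec:finish}.

\subsection{The gap process}
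\label{sec:gap}

Define the gap $G(y,z)=z-X(y)$, and write $G(t)=G(Y(t),Z(t))$. Let $c=\gamma+1$ and $\delta=\gamma\beta f$.

\begin{lem}
\label{lem:gap}
Under \eqref{eq:large} the chain is positive recurrent, and $\E|G(\infty)|\le5c^2r/\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:large}, $\delta\le r/2$ and $\beta K\le r+\beta(f+1)\le2r$. So the total jump rate is at most $3r$.

If an arrival triggers an order of $A$ items, then $G$ changes by $A-\gamma$ for a customer and by $A+\gamma-1$ for an item. The function $T$ is nonincreasing and $\gamma$-Lipschitz, so \eqref{eq:states} gives $0\le A\le\gamma+1$ for a customer and $0\le A\le1$ for an item. Hence all jumps of $G$ have size at most $c$. Let $\cl$ be the generator, and let $m=\cl G$ be the drift of the gap. Then $|m|\le3cr$, and for $|G|\ge c$ we can compute $m$ exactly.

\smallskip
\noindent{\em If $G\ge c$, nothing is ordered.} After either arrival, and before ordering, the gap is still positive. The number in transit is then at least $X^+\ge T$, so $A=0$ and
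\[
m=-\gamma r+(\gamma-1)\beta z\le-\delta .
\]
Indeed, $m\le-\gamma r\le-\delta$ if $\gamma\le1$, and $m\le-r+(\gamma-1)\beta(f+1)\le-r/2\le-\delta$ if $\gamma>1$.

\smallskip
\noindent{\em If $G\le-c$, the number in transit stays at $K$.} Here $z<X(y)$, so \eqref{eq:states} forces $z=K$. Moreover $X(y\pm1)\ge K-G-\gamma>K$, so either arrival leaves $K$ items in transit after ordering. Only the target moves, and
\[
m=-\gamma r+\gamma\beta K\ge\delta .
\]

Thus $Gm+\delta|G|$ is at most $0$ when $|G|\ge c$, and at most $3c^2r+cr/2\le\frac72c^2r$ otherwise. Expanding the square, we get in every state
\begin{equation}
\label{eq:drift}
\cl G^2\le2Gm+3c^2r\le-2\delta|G|+10c^2r .
\end{equation}

The rest is the usual Foster--Lyapunov argument. Start from any fixed state. The jump rates and the jumps of $G$ are bounded, so Dynkin's formula applies to $G^2$ and gives
\[
2\delta\int_0^t\E|G(u)|\,du\le G(0)^2+10c^2rt .
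\]
Hence $\liminf_{t\to\infty}\E|G(t)|\le5c^2r/\delta$. Each set $\{|G|\le n\}$ is finite, because $0\le z\le K$. If the chain were not positive recurrent, the probability of each such set would tend to $0$, and $\E|G(t)|$ would tend to infinity. So the chain is positive recurrent. Then $G(t)\Rightarrow G(\infty)$, and Fatou's lemma gives the bound.
\end{proof}

\subsection{The balance equation}
\label{sec:balance}

From now on $Y$, $Z$ and $G$ denote steady-state values. Put
\[
\sigma=\sqrt{\frac{r}{\beta\gamma}},\qquad
\xi=\frac{Y-x_*}{\sigma},\qquad
\epsilon=\frac{5c^2\sigma}{\gamma f}.
\]
Since $X_*=\gamma\sigma^2$, the definition of $G$ and Lemma~\ref{lem:gap} read
\begin{equation}
\label{eq:scaled}
\frac{Z}{\gamma\sigma}=\sigma-\xi+\frac{G}{\gamma\sigma},\qquad
\frac{\E|G|}{\gamma\sigma}\le\epsilon .
\end{equation}
In particular $\E|\xi|<\infty$, as $Z$ is bounded.

\begin{lem}
\label{lem:balance}
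Under \eqref{eq:large}, every real or complex function $g$ with $|g|\le1$ satisfies
\begin{equation}
\label{eq:stein}
\Bigl|\,\E[\xi g(\xi)]-\sigma\,\E\bigl[g(\xi)-g(\xi-1/\sigma)\bigr]\Bigr|\le\epsilon .
\end{equation}
\end{lem}

\begin{proof}
The stationary probability flows into and out of the set $\{Y\le y\}$ are equal:
\[
r\,\pr\{Y=y+1\}=\beta\,\E\bigl[Z\,\mi\{Y=y\}\bigr].
\]
Multiply by $g((y-x_*)/\sigma)$, sum over $y$, and divide by $\beta\gamma\sigma=r/\sigma$. By \eqref{eq:scaled},
\[
\sigma\,\E g(\xi-1/\sigma)
=\E\Bigl[\Bigl(\sigma-\xi+\frac{G}{\gamma\sigma}\Bigr)g(\xi)\Bigr],
\]
and the term containing $G$ has modulus at most $\epsilon$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
\label{sec:finish}

Let $r\to\infty$ with $\gamma$ fixed. Then $\sigma\to\infty$, and $\epsilon\to0$ because $f/\sqrt r\to\infty$. Since $(Y-x_*)/\sqrt r=\xi/\sqrt{\beta\gamma}$, it remains to show that $\xi\Rightarrow N$ and $\E\xi^\pm\to\E N^+=(2\pi)^{-1/2}$. Each follows from one choice of $g$ in \eqref{eq:stein}.

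\smallskip
\noindent{\em Convergence in distribution.} Take $g(x)=e^{isx}$ and let $\varphi(s)=\E e^{is\xi}$. We have $\E[\xi e^{is\xi}]=-i\varphi'(s)$ and $|\sigma(1-e^{-is/\sigma})-is|\le s^2/(2\sigma)$. So \eqref{eq:stein} gives
\[
|\varphi'(s)+s\varphi(s)|\le\epsilon+\frac{s^2}{2\sigma}.
\]
Thus the derivative of $e^{s^2/2}\varphi(s)$ tends to $0$ uniformly on bounded intervals. As $\varphi(0)=1$, it follows that $\varphi(s)\to e^{-s^2/2}$ for every $s$. By L\'evy's continuity theorem, $\xi\Rightarrow N$.

\smallskip
\noindent{\em Convergence of expectations.} For $a>0$ take $g_a(x)=[(x/a)\wedge1]\vee(-1)$. This function is $(1/a)$-Lipschitz, and $xg_a(x)\ge(|x|-a)^+$. So \eqref{eq:stein} gives
\begin{equation}
\label{eq:tail}
\E(|\xi|-a)^+\le\E[\xi g_a(\xi)]\le1/a+\epsilon .
\end{equation}
Hence $\E\xi^\pm$ is within $1/a+\epsilon$ of $\E[\xi^\pm\wedge a]$, which converges to $\E[N^+\wedge a]$ because $\xi\Rightarrow N$. Letting first $r\to\infty$ and then $a\to\infty$ proves $\E\xi^\pm\to\E N^+$. \qed

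\section{Extensions}
\label{sec:extend}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Growing parameter $\gamma$}
\label{sec:gain}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
We have $|x|\le xg_2(x)+1/2$ for all $x$, so \eqref{eq:tail} with $a=2$ gives $\E|\xi|\le1+\epsilon$. In other words, whenever \eqref{eq:large} holds,
\[
\E|Y-x_*|\le\sqrt{\frac{r}{\beta\gamma}}+5\Bigl(1+\frac1\gamma\Bigr)^2\frac{r}{\beta f}.
\]
For large $r$ the gain $\gamma(r)$ is a positive integer that satisfies \eqref{eq:large}, and $\gamma(r)\sim r/(2\beta f)$. The two terms are therefore $O(\sqrt f)$ and $O(r/f)$, and both are $o(\sqrt r)$ by \eqref{eq:f}.
\end{proof}

\subsection{Rate of convergence}

A rate follows from Lemma~\ref{lem:balance} and the following standard fact \citep[Lemma~2.4]{CGS}. For every $1$-Lipschitz function $\psi$ there is a function $g$ such that $|g|\le2$, $g'$ is $2$-Lipschitz, and
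\[
g'(x)-xg(x)=\psi(x)-\E\psi(N)\quad\text{for all } x.
\]
For this $g$, the quantity $\sigma[g(x)-g(x-1/\sigma)]$ is within $1/\sigma$ of $g'(x)$. Applying \eqref{eq:stein} to $g/2$, we obtain under \eqref{eq:large}
\[
|\E\psi(\xi)-\E\psi(N)|\le2\epsilon+1/\sigma .
\]
So, for fixed $\gamma$, the convergence in Theorem~\ref{thm:main} holds in the Wasserstein distance with error $O(\sqrt r/f)$. The choice $\psi(x)=x^\pm$ gives the same rate for the two expectations.

\section{Conclusion}
\label{sec:conclusion}

The Gaussian limit for the GBS policy follows from the drift inequality \eqref{eq:drift} and the balance of flows between adjacent inventory levels. The ordering rule enters only through the bound on $\E|G|$, since the balance equation itself holds for any stable policy.

Like the original theorem, our proof assumes exponential lead times and a cap with $f=o(r)$. The cap keeps the delivery rate from rising much above the demand rate, which is what pulls a positive gap back to zero. The uncapped policy would need a further estimate, and we do not treat it here.

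\end{document}
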